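\documentclass[10pt]{article}

\usepackage{times}
\usepackage[numbers,sort]{natbib}
\usepackage{amsmath,amsthm,amssymb,amscd,mathtools,url}

\newcommand{\U}{\mathbb{U}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\Prop}{\mathsf{Prop}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\fib}{\mathsf{fib}}
\newcommand{\Fact}{\mathsf{Fact}}
\newcommand{\SST}{\mathsf{SST}}
\newcommand{\Rel}{\mathsf{Rel}}
\newcommand{\Ty}{\mathsf{Ty}}
\newcommand{\Hom}{\mathsf{Hom}}
\newcommand{\El}{\mathsf{El}}
\newcommand{\Eq}{\mathsf{Eq}}
\newcommand{\surj}{\mathsf{surj}}
\newcommand{\Glue}{\mathsf{Glue}}
\newcommand{\inn}{\mathsf{in}}
\newcommand{\out}{\mathsf{out}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
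\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{Coherence for Free:\\ Semi-Simplicial Types and Untruncated Parametricity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In intensional type theory, two elements can be related in many ways,
and Reynolds' model of System F then calls for relations between
relations, and so on without end. The existing proof-relevant versions
of the model stop after two steps by assuming that the last witnesses
are unique. Without such an assumption it has not been known how to
write down the hierarchy of relations at all. The difficulty is the
same as in the problem of defining semi-simplicial types.

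We show that the impredicative universe, which Reynolds' model needs
anyway, supplies the missing coherence. Every impredicative univalent
universe contains an impredicative univalent universe of
\emph{uniform} types, and it is contradictory for a small type not to
be uniform. Over the uniform types, with no further axioms or
judgments, we obtain \emph{i)} \emph{a definition of semi-simplicial
types}, and \emph{ii)} \emph{a model of System F that is relationally
parametric in every dimension}, in which neither types nor relations
are truncated and the dimension is a variable of the theory. All small
types are uniform exactly when Reynolds' isomorphism $A \simeq
\Pi_X (A \to X) \to X$ holds. This one free theorem therefore suffices
to define semi-simplicial types in the whole universe.
\end{abstract}

\section{Introduction}

Reynolds~\cite{rey83} proposed to call a polymorphic function
\emph{parametric} when it respects every relation between the types at
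which it is instantiated. To make this precise, he read a type $\alpha
\vdash T$ of System F twice: as an operation $T_0$ on sets, and as an
operation $T_1$ on relations. His \emph{Identity Extension Lemma} says
that $T_1$ sends equality on $A$ to equality on $T_0(A)$, and his
\emph{Abstraction Theorem} says that terms send related arguments to
related results. Classical set theory admits no such
reading~\cite{rey84}, so the construction is carried out in a
meta-theory with an impredicative universe. Sojakova and
Johann~\cite{sj18} give a framework that includes Reynolds' model in
this form, with extensional type theory as the meta-theory.

The construction relies on witnesses of relatedness being unique. An
element of $(\forall \alpha. T)_0$ is a pair $(f_0,f_1)$, where $f_0$
gives an instance at each type and $f_1$ gives a witness for each
relation. To prove the Identity Extension Lemma, we must show that
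related pairs $(f_0,f_1)$ and $(g_0,g_1)$ are equal. Relatedness gives
$f_0 = g_0$, and when witnesses are unique nothing more is needed.
Otherwise we must also compare $f_1$ with $g_1$. This requires
relations between relations, which contribute a third component $f_2$,
and the difficulty reappears one level up. The proof-relevant models
of~\cite{gno16,sj18} stop at $f_2$ by making the last level
propositional.

Sojakova and Johann end their paper by asking about models in
\emph{intensional} type theory, and by conjecturing that parametricity
can be formulated in all higher dimensions. For types with arbitrary
identity types these two questions cannot be separated, because there
is no level at which to stop. So we ask:

\begin{center}
\emph{Can Reynolds' model be built for untruncated types inside
intensional type theory?}
\end{center}

\noindent A satisfactory construction should:

\begin{enumerate}\em
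\item Put no bound on the homotopy level of types or of relations.
\item Use only the ordinary judgments of the meta-theory.
\item Satisfy the Identity Extension Lemma and the Abstraction Theorem
  in dimension $n$, where $n : \nat$ is a variable of the meta-theory.
\end{enumerate}

These criteria lead directly to a well-known obstacle. For each
numeral $n$ we can write down the type of $n$-dimensional relations.
For a variable $n$, the recursion needs restriction to faces to respect
composition. Proving this at the next stage needs a coherence law for
the proofs, which in turn needs a higher law, and so on. This is the
problem of defining \emph{semi-simplicial types}, posed by Voevodsky
and others in 2012--13; see~\cite{buc18,ks23,alt26}.

The known ways around the obstacle each give up one of the first two
criteria. One can work with sets, or assume uniqueness of identity
proofs~\cite{hr26,alt26}. One can use a strict equality, either in an
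ambient category~\cite{js17} or as a second layer of the type
theory~\cite{ack16}. Or one can build the higher dimensions into the
judgments, as in internally parametric type
theories~\cite{bcm15,ch21,acks24} and displayed type
theory~\cite{ks23}.

We instead let polymorphism provide the coherence. Call a type
\emph{uniform} if the functions into it from the type of propositions
are precisely the constant ones. Any function $w$ has a family of
factorizations indexed by propositions, which is $\id \circ w$ at the
false proposition and $w \circ \id$ at the true one. A map into a
uniform type cannot tell these two apart, and so families of elements
of uniform types are automatically natural. Lord~\cite{lord25} used an
argument of this kind to derive naturality from an axiom. We apply it
to untruncated types, where it has a stronger consequence. A family
$F$ with restriction maps and a unit law is equivalent to the family
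\[ \Box F(c) \coloneqq \Pi_{d}\,\Pi_{v : d \to c}\,F(d) \]
whose restriction maps compose \emph{judgmentally}. The infinite tower
of coherence laws can thus be replaced by the single proposition that
$\Box F \to F$ is an equivalence, and a proposition can be carried
through a recursion.

Excluded middle would make all uniform types propositions.
Impredicativity has the opposite effect: the paradox that rules out
set-theoretic models of System F shows that no small type can fail to
be uniform. This is a double negation, so our results are stated for
the subuniverse of uniform types. They apply to the entire universe
when Reynolds' isomorphism holds.

\smallskip
\noindent This paper makes the following contributions:
{\em
\begin{itemize}
\item We show that the uniform types in an impredicative univalent
  universe form another such universe, which has types of all the
  homotopy levels that the original one has
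  (Theorem~\ref{thm:dense} and Corollary~\ref{cor:reynolds}).
\item We define semi-simplicial uniform types by recursion on the
  dimension, and prove that the definition agrees with the usual one
  at every numeral (Theorem~\ref{thm:sst}).
\item We define proof-relevant relations of every dimension by one
  finite formula, and prove that such a relation is exactly a boundary
  together with a type of witnesses for each element of that boundary
  (Theorem~\ref{thm:cell}).
\item We construct a model of System F that meets the three criteria
  above, and whose closed types are all the uniform types
  (Theorem~\ref{thm:main}).
\end{itemize}}

\paragraph{Type-Theoretic Preliminaries}
Our meta-theory is intensional Martin-L\"of type theory with natural
numbers, function extensionality, judgmental $\eta$-laws for $\Pi$,
$\Sigma$, and $\one$, and cumulative univalent universes $\U : \U_1 :
\ldots$. The universes above $\U$ have pushouts and propositional
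truncations. Types in $\U$ are called \emph{small}. The universe $\U$
contains the finite types, is closed under $\Sigma$, $+$, and identity
types, and is \emph{impredicative}: a product of small types over any
type is small. Cubical assemblies provide an impredicative univalent
universe~\cite{uem18} as well as higher inductive types~\cite{su21}.

We follow the conventions of~\cite{hott}. Thus $\equiv$ is judgmental
equality, $=$ is the identity type, $\fib_f(y)$ is the fiber of $f$ at
$y$, and ``merely'' refers to propositional truncation. We write
$\Prop : \U_1$ for the type of small propositions, and often write
$uv$ for $u \circ v$. The disjunction of propositions $P$ and $Q$ is
the pushout of $P \leftarrow P \times Q \to Q$. So if $P \vee Q$
holds, then for every type $X$ the canonical map
\begin{equation}\label{eq:join}
X \to X^P \times_{X^{P \times Q}} X^Q
\end{equation}
is an equivalence. We use repeatedly that a map with a two-sided
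inverse is an equivalence, with no condition relating the two
homotopies.

A \emph{split $\lambda 2$-fibration} is a split fibration over a
category whose objects are the finite powers of a split generic
object. Its fibers are cartesian closed, its weakening functors have
right adjoints, and reindexing preserves this structure on the nose.
Every split $\lambda 2$-fibration gives a sound model of System
F~\cite{see87,jac99}.

\section{Uniform Types}\label{sec:uniform}

We begin by singling out the types that cannot observe whether a
proposition is true.

\begin{definition}
A type $A$, of any size, is \emph{uniform} if the map $A \to (\Prop
\to A)$ forming constant functions is an equivalence. We write $\V$
for the type of small uniform types.
\end{definition}

These are the $\Prop$-null types of~\cite{rss20}, and the closure
properties below are standard.

\begin{lemma}\label{lem:uniform}
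We have the following:
\begin{enumerate}
\item[i)] $A$ is uniform iff the type $\Pi_{f : \Prop \to A}\,
  f(\bot) = f(\top)$ has an element.
\item[ii)] Propositions are uniform. Uniform types are closed under
  products over arbitrary types, $\Sigma$-types, and identity types,
  and hence under fibers and pullbacks.
\end{enumerate}
\end{lemma}

\begin{proof}
The condition in \emph{i)} is clearly necessary. If it holds, fix $g :
\Prop \to A$ and $P : \Prop$, and apply it to $Q \mapsto g(P \times
Q)$. This gives $g(\bot) = g(P)$, so evaluation at $\bot$ is inverse
to forming constant functions.

The claims about propositions and products follow from \emph{i)}. For
$\Sigma$-types we have
\[ (\Prop \to \Sigma_a B(a)) \simeq \Sigma_{g : \Prop \to A} \Pi_P B(g\,P)
   \simeq \Sigma_a (\Prop \to B(a)) \simeq \Sigma_a B(a) \]
and the inverse of this composite forms constant functions. Finally,
the equivalence $A \simeq (\Prop \to A)$ induces equivalences $(x = y)
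\simeq (\Prop \to x = y)$.
\end{proof}

Impredicativity guarantees a large supply of uniform types. The
contradiction in the next proof is the paradox of
Reynolds~\cite{rey84} and Hurkens~\cite{hur95}, in the form given by
Coquand~\cite{coq23}.

\begin{theorem}\label{thm:dense}
For every small type $A$, we have $\neg\neg(A \text{ is uniform})$.
\end{theorem}

\begin{proof}
Suppose $A$ is not uniform. Let $Y$ be the small type $(\Prop \to A)
\to A$, and define $e : \Prop \to Y$ by $e(P) \coloneqq \lambda f.\,
f(P)$. By Lemma~\ref{lem:uniform}, $e(\bot) \neq e(\top)$. A true
proposition equals $\top$ and a false one equals $\bot$, so
$\neg\neg(e(P) = e(\top))$ holds iff $\neg\neg P$ does.

Put $\Pow X \coloneqq X \to Y$, write $x \in s$ for $\neg\neg(s(x) =
e(\top))$, and write $\{x \mid \varphi(x)\}$ for $\lambda x.\,
e(\varphi(x))$. For $\neg\neg$-stable $\varphi$ we then have $x \in
\{x \mid \varphi(x)\}$ iff $\varphi(x)$. The operation $\Pow\Pow$ acts
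on a function $g$ by $\Pow\Pow g\,\alpha \coloneqq \lambda s.\,
\alpha(s \circ g)$. Define
\begin{align*}
D &\coloneqq \Pi_{X : \U}\,(\Pow\Pow X \to X) \to X \\
\inn(\alpha) &\coloneqq \lambda X\,f.\; f\big(\Pow\Pow(\lambda x.\, x\,X\,f)\,\alpha\big) \\
\out(x) &\coloneqq x\,(\Pow\Pow D)\,(\Pow\Pow\,\inn)
\end{align*}
and let $\delta \coloneqq \inn \circ \out$. Unfolding shows that $s
\in \out(\inn\,\alpha)$ iff $s\delta \in \alpha$. In particular, $s
\in \out(\delta x)$ iff $s\delta \in \out(x)$. Now put
\begin{align*}
\alpha_0 &\coloneqq \{ s \mid \Pi_x\,(x \in s \to s \notin \out(x)) \} \\
s_0 &\coloneqq \{ x \mid \Pi_s\,(\delta x \in s \to s \notin \out(x)) \}
\end{align*}
and $x_0 \coloneqq \inn(\alpha_0)$. By the last equivalence, $s \in
\alpha_0$ implies $s\delta \in \alpha_0$, and $x \in s_0$ implies
$\delta x \in s_0$.

No $s \in \alpha_0$ contains $x_0$. Otherwise we would have $s \notin
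\out(x_0)$, \emph{i.e.}, $s\delta \notin \alpha_0$. On the other hand,
$s_0 \in \alpha_0$, because $x \in s_0$ gives $\delta x \in s_0$ and
hence $s_0 \notin \out(x)$. Moreover $x_0 \in s_0$, because $\delta
x_0 \in s$ and $s \in \out(x_0)$ would make $s\delta$ a member of
$\alpha_0$ containing $x_0$. This is a contradiction.
\end{proof}

\begin{corollary}\label{cor:universe}
Every small set with $\neg\neg$-stable equality is uniform. The type
$\V$ is an impredicative univalent universe that contains all small
propositions and all finite types, and is closed under $\Sigma$, $+$,
and identity types.
\end{corollary}

\begin{proof}
Theorem~\ref{thm:dense} gives $\neg\neg(f(\bot) = f(\top))$ for each
$f : \Prop \to A$, and the first claim follows. In particular $\two$
is uniform, so closure under $+$ follows from closure under $\Sigma$.
Univalence is inherited because uniformity is a proposition. The rest
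is Lemma~\ref{lem:uniform}.
\end{proof}

\section{Interpolating Categories}\label{sec:interpolating}

By a \emph{strict category} we mean a type of objects and a family of
types of arrows, with identities and composition whose unit and
associativity laws hold judgmentally. Nothing is assumed to be a set.
Statements about strict categories are schemas, which we instantiate
only at the examples given in this paper.

\begin{definition}
For an arrow $w : d \to c$ of a strict category, let
\[ \Fact(w) \coloneqq \Sigma_m\,\Sigma_{l : d \to m}\,\Sigma_{r : m \to c}\,(r \circ l = w) \]
The \emph{trivial factorizations} are $(c,w,\id,\refl)$ and
$(d,\id,w,\refl)$. The category is \emph{interpolating} if it comes
with functions $\iota_w : \Prop \to \Fact(w)$, and with
identifications of $\iota_w(\bot)$ with one trivial factorization and
of $\iota_w(\top)$ with the other.
\end{definition}

\noindent The opposite of an interpolating category is again
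interpolating.

\begin{example}[Types]\label{ex:types}
Small types and functions form a strict category. For $w : J \to I$
and $P : \Prop$, take
\[ m \coloneqq \Sigma_{i : I}\,(P \to \fib_w(i)) \qquad
   l(j) \coloneqq (w\,j, \lambda p.\,(j,\refl)) \qquad r(i,s) \coloneqq i \]
If $P$ is $\bot$ then $r$ is an equivalence, and if $P$ is $\top$ then
$l$ is. By univalence, the factorizations in which $r$ is an
equivalence form a contractible type, and likewise for $l$. This gives
the two identifications. The type $m$ is merely inhabited if $J$ is,
and uniform if $I$ and $J$ are. So the merely inhabited small types
form an interpolating category, and so does $\V$.
\end{example}

\begin{example}[Graphs]\label{ex:graphs}
A \emph{graph} $G$ consists of $G_0 : \U$ and $G_1 : G_0 \to G_0 \to
\U$. An arrow $w : H \to G$ consists of a map $w_0$ on vertices and
maps $w_1 : H_1(j,j') \to G_1(w_0\,j,w_0\,j')$. To interpolate $w$,
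factor $w_0$ as in Example~\ref{ex:types}, and let the type of edges
from $(i,s)$ to $(i',s')$ be
\[ \Sigma_{e : G_1(i,i')}\,\Pi_{p : P}\,L(s\,p,s'\,p,e) \]
Here $L$ is defined by path induction, with
$L((j,\refl),(j',\refl),e) \coloneqq \fib_{w_1}(e)$. The maps $l$ and
$r$ are given on edges by the same formulas as on vertices. They are
equivalences on both vertices and edges in the same cases as before,
and univalence again gives the two identifications.
\end{example}

Fix an object $c$ of an interpolating category, and a family $F$ of
uniform types indexed by the arrows into $c$. A \emph{restriction
operation} on $F$ consists of maps $(-) \cdot w : F(v) \to F(vw)$ and
identifications $x \cdot \id = x$. No law for composition is assumed.
A proposition-valued predicate $\J$ on the arrows into $c$ is
\emph{convex} if $v \in \J$ and $vrl \in \J$ imply $vr \in \J$. It is
a \emph{sieve} if $v \in \J$ alone implies $vr \in \J$.

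\begin{lemma}\label{lem:natural}
Suppose $F$ has a restriction operation and $\J$ is convex. Then every
$\xi : \Pi_{v \in \J}\,F(v)$ satisfies $\xi(v) \cdot w = \xi(vw)$
whenever $v$ and $vw$ are in $\J$.
\end{lemma}

\begin{proof}
Define $g : \Fact(w) \to F(vw)$ by sending $(m,l,r,p)$ to the
transport of $\xi(vr) \cdot l$ along $p$. This makes sense because $vr
\in \J$ by convexity. The values of $g$ at the trivial factorizations
are $\xi(v) \cdot w$ and $\xi(vw) \cdot \id$. They are equal, since $g
\circ \iota_w$ maps $\Prop$ to a uniform type.
\end{proof}

\begin{theorem}[Coherence for free]\label{thm:free}
If $F$ has a restriction operation, then evaluation at the identity is
an equivalence $\Pi_v F(v) \to F(\id_c)$, with inverse $x \mapsto
\lambda v.\; x \cdot v$.
\end{theorem}

\begin{proof}
One composite is the identity by the unit law. The other is the
identity by Lemma~\ref{lem:natural} and function extensionality.
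\end{proof}

Since the evaluation map does not mention the restriction operation,
any two such operations agree. As a first application, we determine
how far $\V$ is from $\U$.

\begin{corollary}\label{cor:reynolds}
We have the following:
\begin{enumerate}
\item[i)] For small $A$, the type $A^\sharp \coloneqq \Pi_{X : \V}\,(A
  \to X) \to X$ is in $\V$, and the canonical map $A \to A^\sharp$ is
  an equivalence if $A$ is uniform.
\item[ii)] If a small type $A$ is not an $n$-type, then neither is
  $A^\sharp$.
\item[iii)] All small types are uniform iff \emph{Reynolds'
  isomorphism} holds, \emph{i.e.}, iff the canonical map $A \to
  \Pi_{X : \U}\,(A \to X) \to X$ is an equivalence for every small
  $A$.
\end{enumerate}
\end{corollary}

\begin{proof}
For \emph{i)}, apply Theorem~\ref{thm:free} to the opposite of $\V$,
the object $A$, and the family sending $k : A \to X$ to $X$. Part
\emph{ii)} follows by Theorem~\ref{thm:dense}, since its conclusion is
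a negation. One direction of \emph{iii)} is \emph{i)}. For the other,
given $f : \Prop \to A$, put $\xi(X,k) \coloneqq k(f(k \text{ is an
equivalence}))$. By Reynolds' isomorphism there is an $a : A$ with
$\xi(X,k) = k(a)$ for all $X$ and $k$. The identity of $A$ gives
$f(\top) = a$, and the embedding $A \to A + \one$ gives $f(\bot) = a$.
\end{proof}

In particular, $\V$ is itself a universe that satisfies Reynolds'
isomorphism.

\section{Semi-Simplicial Types}\label{sec:sst}

For a numeral $n$, the first $n$ levels of a semi-simplicial type in
$\V$ form the record type
\[ \mathsf{S}_n \coloneqq \big(A_0 : B_0 \to \V,\; \ldots,\; A_{n-1} : B_{n-1} \to \V\big) \]
Here $B_k$ is the record with one field for each nonempty proper
subset $S$ of $\{0,\ldots,k\}$. The type of that field is $A_{|S|-1}$
applied to the fields for the nonempty proper subsets of $S$. Thus
$B_0$ is $\one$, $B_1$ consists of two vertices, and $B_2$ consists of
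three vertices and three edges. We want one family over $\nat$ that
agrees with every $\mathsf{S}_n$.

For a family $F$ of types indexed by graphs, let $\Box F(G) \coloneqq
\Pi_H\,\Pi_{v : H \to G}\,F(H)$.

\begin{definition}
A \emph{presheaf on graphs} is a family $F$ of small uniform types,
indexed by graphs, such that each evaluation map $\Box F(G) \to F(G)$
is an equivalence. We write $x \mapsto \hat{x}$ for its inverse.
\end{definition}

Let $\Delta^n$ be the graph with vertices $0, \ldots, n$ whose type of
edges from $i$ to $j$ is the proposition $i < j$. The next lemma is
the recursion step. It produces exactly the structure that it
consumes.

\begin{lemma}\label{lem:extend}
If $F$ is a presheaf on graphs, $n : \nat$, and $A : F(\Delta^n) \to
\V$, then
\[ (F.A)(G) \coloneqq \Sigma_{x : F(G)}\,\Pi_{\sigma : \Delta^n \to G}\,A(\hat{x}(\sigma)) \]
is a presheaf on graphs.
\end{lemma}

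\begin{proof}
This type is small and uniform. Since $x \mapsto \hat{x}$ is an
equivalence, we have
\begin{equation}\label{eq:extend}
(F.A)(G) \simeq \Sigma_{\xi : \Box F(G)}\,\Pi_{\sigma : \Delta^n \to G}\,A(\xi(\sigma))
\end{equation}
The right-hand side has the restriction operation $(\xi,a) \cdot w
\coloneqq (\lambda v.\,\xi(wv), \lambda \sigma.\,a(w\sigma))$. Hence
$F.A$ has one too, and Theorem~\ref{thm:free} applies.
\end{proof}

\begin{definition}
By recursion on $n : \nat$, we define a type $\SST(n) : \U_1$ and, for
each $X : \SST(n)$, a presheaf on graphs $M_n(X)$:
\begin{align*}
\SST(0) &\coloneqq \one & M_0(X)(G) &\coloneqq \one \\
\SST(n+1) &\coloneqq \Sigma_{X : \SST(n)}\,\big(M_n(X)(\Delta^n) \to \V\big) &
M_{n+1}(X,A) &\coloneqq M_n(X).A
\end{align*}
\end{definition}

\begin{theorem}[Semi-simplicial types]\label{thm:sst}
For every numeral $n$ there is an equivalence $\SST(n) \simeq
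\mathsf{S}_n$, and these equivalences commute with forgetting the top
level. In particular, if Reynolds' isomorphism holds, then
semi-simplicial types in $\U$ are definable.
\end{theorem}

\begin{proof}
For a numeral $k$, a \emph{$k$-clique} of $G$ is a tuple of vertices
$c_0, \ldots, c_k$ and edges $c_{ab} : G_1(c_a,c_b)$ for $a < b$. Its
faces are its subtuples. Given an element of $\mathsf{S}_n$, let
$N_n(G)$ be the record with fields $x_0, \ldots, x_{n-1}$, where $x_k$
assigns to each $k$-clique $c$ an element of $A_k(\partial_c x)$. Here
$\partial_c x : B_k$ lists the values of the earlier fields at the
proper faces of $c$. The types $N_n(G)$ are uniform, and
precomposition is a restriction operation on them.

Let $s$ be the $n$-clique $0 < \cdots < n$ of $\Delta^n$. The map
$\sigma \mapsto \sigma s$ is an equivalence from arrows $\Delta^n \to
G$ to $n$-cliques of $G$. The faces of $s$ enumerate the cliques of
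$\Delta^n$ without repetition. So $\partial_s : N_n(\Delta^n) \to B_n$
is an equivalence, as one sees one field $x_k$ at a time. We also have
$\partial_s(x \cdot \sigma) \equiv \partial_{\sigma s}\,x$.

By external induction on $n$, we construct an equivalence $h_n :
\SST(n) \simeq \mathsf{S}_n$ together with equivalences $\varphi_G :
M_n(X)(G) \simeq N_n(G)$, where $N_n$ is formed from $h_n(X)$. The
case $n = 0$ is trivial. For the step, put $h_{n+1}(X,A) \coloneqq
(h_n(X),A_n)$ with $A_n \coloneqq A \circ \varphi_{\Delta^n}^{-1}
\circ \partial_s^{-1}$. This is an equivalence over $h_n$. Moreover,
\begin{align*}
M_{n+1}(X,A)(G)
&\simeq \Sigma_{\xi : \Box N_n(G)}\,\Pi_\sigma\,A_n\big(\partial_s(\xi\,\sigma)\big) \\
&\simeq \Sigma_{x : N_n(G)}\,\Pi_\sigma\,A_n\big(\partial_s(x \cdot \sigma)\big) \\
&\simeq N_{n+1}(G)
\end{align*}
The first equivalence is~\eqref{eq:extend} followed by the pointwise
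application of $\varphi$. The second is Theorem~\ref{thm:free} for
$N_n$. The third replaces $\sigma$ by the clique $\sigma s$. The last
claim follows from Corollary~\ref{cor:reynolds}.
\end{proof}

The sequential limit of the types $\SST(n)$ is the type of
semi-simplicial types in $\V$. Its Segal maps are the restrictions
along the inclusion of the path $0 \to 1 \to \cdots \to n$ into
$\Delta^n$. So the complete semi-Segal types of~\cite{ck18}, which
represent $(\infty,1)$-categories, also form a single type.

\begin{remark}\label{rem:predicative}
Theorem~\ref{thm:free}, Corollary~\ref{cor:reynolds}\,\emph{iii)}, and
Theorem~\ref{thm:sst} do not use impredicativity, so they also hold in
ordinary homotopy type theory. There, uniform types can arise in
another way. Suppose $\mathbb{I}$ is a small set with points $0 \neq
1$, and $A \to A^{\mathbb{I}}$ is an equivalence, as it is for the
discrete types of~\cite{rs17}. Composing $f : \Prop \to A$ with $i
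\mapsto (i = 1)$ shows that $A$ is uniform.
\end{remark}

\section{Relations of Arbitrary Arity}\label{sec:relations}

To interpret System F we need more than the boundaries of
Section~\ref{sec:sst}. We need equality relations, exponentials, and
products over all relations of all dimensions. It turns out to be
easiest to define every dimension at once.

An \emph{arity} is a merely inhabited small type, and arities form an
interpolating category by Example~\ref{ex:types}. We think of a
relation $F$ of arity $I$ as giving, for each map of arities $u : J
\to I$, a type $F(u)$ of related $J$-tuples together with all their
witnesses. An arity is \emph{finite} if it is merely equivalent to
some $[n] \coloneqq \{0,\ldots,n\}$. Only finite arities are of direct
interest; the others are there so that we can interpolate. A map of
arities is \emph{bounded} if it merely factors through a finite arity.
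A composite is bounded whenever one of its factors is.

A \emph{context} $\Gamma$ consists of types $\Gamma(I) : \U_1$ and
maps $(-) \cdot u : \Gamma(I) \to \Gamma(J)$ for $u : J \to I$, such
that $\gamma \cdot \id \equiv \gamma$ and $(\gamma \cdot u) \cdot v
\equiv \gamma \cdot uv$. A \emph{strict family} $A$ over $\Gamma$
consists of types $A(\gamma) : \U_1$ and maps $(-) \cdot u : A(\gamma)
\to A(\gamma \cdot u)$ with the same two laws. The pairs $(\gamma,a)$
then form a context $\Gamma.A$. As with strict categories, these
notions are schematic.

For any family $T$ of types indexed by the elements of $\Gamma$, we
get a strict family
\[ \Box T(\gamma) \coloneqq \Pi_J\,\Pi_{u : J \to I}\,T(\gamma \cdot u)
   \qquad\qquad \xi \cdot u \coloneqq \lambda v.\,\xi(uv) \]
The maps into a fixed arity $I$ form a context $\mathbf{y}I$. A sieve
$\J$ on $I$ is equivalent to the strict family $\Box\J$ over
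$\mathbf{y}I$. We therefore treat sieves as strict families and as
contexts, and we leave proofs of membership implicit.

\begin{definition}\label{def:type}
A \emph{semantic type} over $\Gamma$ is a family $T$ of small uniform
types such that the following maps are equivalences for every $\gamma
: \Gamma(I)$:
\begin{enumerate}
\item[(T1)] the evaluation map $\Box T(\gamma) \to T(\gamma)$
\item[(T2)] the restriction $\Box T(\gamma) \to \Box T(\gamma \cdot
  \pi)$ along the projection $\pi : I \times \two \to I$
\item[(T3)] the projection $\Box T(\gamma) \to \Pi_{u\;
  \mathrm{bounded}}\,T(\gamma \cdot u)$
\end{enumerate}
We write $\Ty(\Gamma)$ for the type of semantic types over $\Gamma$. A
\emph{relation of arity $I$} is an element of $\Rel(I) \coloneqq
\Ty(\mathbf{y}I)$, and an \emph{$n$-relation} is a relation of arity
$[n]$. For families $S$ and $T$ over $\Gamma$, we put $\Hom(S,T)
\coloneqq \Pi_I\,\Pi_{\gamma : \Gamma(I)}\,S(\gamma) \to T(\gamma)$.
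\end{definition}

Condition (T1) says that tuples can be reindexed. Condition (T2) says
that repeating the entries of a tuple adds no information, and it is
responsible for the Identity Extension Lemma. Condition (T3) says that
a tuple is determined by its finite parts. All three are propositions,
and a morphism is not required to satisfy anything.

By (T1), each $x : T(\gamma)$ extends to some $\hat{x} : \Box
T(\gamma)$, and we put $x \cdot u \coloneqq \hat{x}(u)$. Every $\xi :
\Box T(\gamma)$ then satisfies
\begin{equation}\label{eq:nat}
\xi(\id) \cdot u = \xi(u)
\end{equation}
We have $x \cdot \id = x$. Applying~\eqref{eq:nat} to $\hat{x} \cdot
u$ gives $(x \cdot u) \cdot v = x \cdot uv$. For a morphism $f$ of
semantic types, applying it to $\lambda u.\,f(x \cdot u)$ gives $f(x)
\cdot u = f(x \cdot u)$. In these terms, (T2) says that $x \mapsto x
\cdot \pi$ is an equivalence, and (T3) says the same of the map
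sending $x$ to its restrictions along all bounded maps. Conversely,
Theorem~\ref{thm:free} shows that a family of uniform types with any
restriction operation satisfies (T1), and that its operation agrees
with the one just defined.

\begin{example}[The generic relation]\label{ex:generic}
The conditions on $T$ at $\gamma$ mention only the family $u \mapsto
T(\gamma \cdot u)$. So this family, with the proofs inherited from
$T$, is a relation $T\langle\gamma\rangle : \Rel(I)$. Setting $F \cdot
u \coloneqq F\langle u \rangle$ makes $\Rel$ a context, and
\begin{equation}\label{eq:strict}
T\langle\gamma \cdot u\rangle \equiv T\langle\gamma\rangle \cdot u
\end{equation}
The family $\El(F) \coloneqq F(\id)$ is a semantic type over $\Rel$.
It satisfies $\El(T\langle\gamma\rangle) \equiv T(\gamma)$ and
$\El\langle F\rangle \equiv F$. This is the universe construction of
Hofmann and Streicher~\cite{hs97}.
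\end{example}

\begin{lemma}\label{lem:limits}
Semantic types over $\Gamma$ are closed under pointwise equivalence,
pointwise products, and pointwise pullbacks of morphisms.
\end{lemma}

\begin{proof}
Each of the three maps in Definition~\ref{def:type} reindexes a
product of values of $T$ along a map that does not depend on $T$. Such
maps commute with morphisms, products, and pullbacks.
\end{proof}

The next lemma will give both $\lambda$-abstraction and type
abstraction.

\begin{lemma}\label{lem:abstract}
If $R$ is a semantic type and $B$ is any family of uniform types over
$\Gamma$, then evaluation at the identity is an equivalence
$\Hom(R,\Box B) \to \Hom(R,B)$.
\end{lemma}

\begin{proof}
The inverse sends $f$ to $\lambda \gamma\,x\,u.\,f(\gamma \cdot u)(x
\cdot u)$. One composite is the identity because $x \cdot \id = x$.
For the other, let $g : \Hom(R,\Box B)$. Lemma~\ref{lem:natural},
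applied to the family $u \mapsto \Box B(\gamma \cdot u)$, gives
$g(\gamma \cdot u)(x \cdot u) = g(\gamma)(x) \cdot u$. Now evaluate
both sides at the identity.
\end{proof}

Taking $R$ to be $\one$ and the context to be a sieve $\J$, we see
that evaluation gives
\begin{equation}\label{eq:sieve}
\Pi_{u \in \J}\,\Box B(\gamma \cdot u) \simeq \Pi_{u \in \J}\,B(\gamma \cdot u)
\end{equation}
We can now prove the principal closure property. Its domain $A$ need
be neither small nor uniform.

\begin{lemma}\label{lem:pi}
If $A$ is a strict family over $\Gamma$ and $B$ is a semantic type
over $\Gamma.A$, then
\[ (\Pi_A B)(\gamma) \coloneqq \Pi_J\,\Pi_{u : J \to I}\,\Pi_{a : A(\gamma \cdot u)}\,B(\gamma \cdot u,a) \]
is a semantic type over $\Gamma$.
\end{lemma}

\begin{proof}
The type is small by impredicativity and uniform by
Lemma~\ref{lem:uniform}. Precomposition is a restriction operation, so
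(T1) holds. Applying~\eqref{eq:nat} for $B$ to $\lambda v.\,f(uv,a
\cdot v)$ shows that every element $f$ satisfies
\begin{equation}\label{eq:pinat}
f(u,a) \cdot v = f(uv,a \cdot v)
\end{equation}
The same argument applies if $f$ is defined only for $u$ in a sieve.

For (T2), we invert $f \mapsto f \cdot \pi$. Given $g : (\Pi_A
B)(\gamma \cdot \pi)$, use (T2) for $B$ to define $f(u,a)$ by
\[ f(u,a) \cdot \pi = g(u \times \two, a \cdot \pi) \]
If $g$ is $f' \cdot \pi$, then $f'$ satisfies this equation
by~\eqref{eq:pinat}, so $f = f'$. For the other composite, take any
$\langle u,b\rangle : J \to I \times \two$ and put $s \coloneqq
\langle\id,b\rangle : J \to J \times \two$. Since $\pi s \equiv \id$,
we have
\[ (f \cdot \pi)(\langle u,b\rangle,a) \equiv f(u,a) = (f(u,a) \cdot \pi) \cdot s
   = g(u \times \two,a \cdot \pi) \cdot s = g(\langle u,b\rangle,a) \]
where the last step is~\eqref{eq:pinat} for $g$.

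For (T3), it suffices by~\eqref{eq:sieve} to invert the projection
\[ (\Pi_A B)(\gamma) \to \Pi_{u\;\mathrm{bounded}}\,\Pi_a\,B(\gamma \cdot u,a) \]
Given $g$ in the codomain, use (T3) for $B$ to define $f(u,a)$, for
arbitrary $u$, by
\[ f(u,a) \cdot v = g(uv,a \cdot v) \quad \text{for all bounded } v \]
If $g$ is the projection of $f'$, then $f'(u,a)$ satisfies this
equation by~\eqref{eq:pinat}. If $u$ is bounded, then so does
$g(u,a)$, for the same reason. Hence both composites are identities.
\end{proof}

\begin{example}[Exponentials and quantifiers]\label{ex:formers}
For semantic types $S$ and $T$ over $\Gamma$, and $U$ over $\Gamma
\times \Rel$, define
\begin{align*}
(S \Rightarrow T)(\gamma) &\coloneqq \Pi_J\,\Pi_{u : J \to I}\; S(\gamma \cdot u) \to T(\gamma \cdot u) \\
(\forall U)(\gamma) &\coloneqq \Pi_J\,\Pi_{u : J \to I}\,\Pi_{F : \Rel(J)}\; U(\gamma \cdot u,F)
\end{align*}
Both are semantic types by Lemma~\ref{lem:pi}. The first is pointwise
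equivalent to $\Pi_{\Box S}\,T$, and the second is $\Pi_{\Rel}\,U$.
\end{example}

\section{Relations of Finite Arity}\label{sec:finite}

Definition~\ref{def:type} looks quite different from Reynolds' notion
of a relation. In this section we show that at finite arities it gives
exactly the expected hierarchy, with the expected exponentials.

Fix a finite arity $I$. Let $\partial I$ be the sieve of maps $u : J
\to I$ that merely miss some point of $I$, and let $\surj(u)$ be the
proposition that $u$ is surjective. These two properties exclude each
other, and one of them holds if $J$ is finite. A surjection onto $I$
merely has a section.

\begin{notation}
We write $\Rel(\J)$ for $\Ty(\J)$ when $\J$ is a sieve, and $F(\J)$
for $\Pi_{u \in \J}\,F(u)$. For $F : \Rel(I)$, the \emph{boundary map}
$F(\id) \to F(\partial I)$ sends $x$ to $\lambda u.\,x \cdot u$. Its
fiber at $m$ is the type $F\{m\}$ of \emph{witnesses} for $m$.
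\end{notation}

\begin{lemma}\label{lem:surj}
If $F : \Rel(I)$ and $u : J \to I$ is surjective, then $(-) \cdot u :
F(\id) \to F(u)$ is an equivalence.
\end{lemma}

\begin{proof}
The claim is a proposition, so we may choose a section $s$ of $u$.
Since $I$ is a set, identifications between maps into $I$ are unique,
and we suppress transport along them. We have $(x \cdot u) \cdot s =
x$. Conversely, let $y : F(u)$, and let $h : J \times \two \to J$ be
$\id$ on one copy of $J$ and $su$ on the other. Then $uh = u\pi$, so
(T2) gives a $z$ with $y \cdot h = z \cdot \pi$. Restricting to the
two copies gives $y = z$ and $(y \cdot s) \cdot u = z$.
\end{proof}

\begin{lemma}\label{lem:detect}
A morphism $\theta : F \to G$ of relations of arity $I$ is a pointwise
equivalence if it is an equivalence at every $u \in \partial I$ and at
every surjection.
\end{lemma}

\begin{proof}
Fix $u$, and let $v$ range over the bounded maps into its domain. By
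(T1) and (T3), $\theta$ is an equivalence at $u$ iff it induces an
equivalence $\Pi_v F(uv) \to \Pi_v G(uv)$. Let $P_v$ be the
proposition $uv \in \partial I$, and let $Q$ be $\surj(u)$. Each $v$
merely factors through a map $w$ with finite domain, and $uw$ either
misses a point or is surjective. So $P_v \vee Q$ holds.
By~\eqref{eq:join}, $\Pi_v F(uv)$ is the pullback of
\[ \Pi_v\,F(uv)^{P_v} \longrightarrow \Pi_v\,F(uv)^{P_v \times Q}
   \longleftarrow \big(\Pi_v\,F(uv)\big)^Q \]
naturally in $F$. The morphism $\theta$ induces equivalences on the
first two of these types by the hypothesis on $\partial I$, and on the
third by the hypothesis on surjections.
\end{proof}

We will assemble every relation from two kinds of pieces. The first
kind has a given boundary and trivial witnesses. For $H :
\Rel(\partial I)$, put
\[ H^+(u) \coloneqq \Pi_{v \,:\, uv \in \partial I}\,H(uv) \]
This is a relation of arity $I$ by Lemma~\ref{lem:pi}. We have
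$H^+(\id) \equiv H(\partial I)$, and for $u \in \partial I$ evaluation
at the identity gives $H^+(u) \simeq H(u)$. The second kind has a
trivial boundary and given witnesses.

\begin{lemma}\label{lem:top}
For $W : \V$, the family $C_W(u) \coloneqq (\surj(u) \to W)$ is a
relation of arity $I$.
\end{lemma}

\begin{proof}
Since $\surj(uv)$ implies $\surj(u)$, precomposition is a restriction
operation, and (T1) holds. Condition (T2) holds because $u\pi$ is
surjective iff $u$ is. For (T3), let $\J$ consist of the bounded $v$
for which $uv$ is surjective. We must show that precomposition with
$\J \to \surj(u)$ is an equivalence $(\surj(u) \to W) \to (\J \to W)$.
It suffices to assume $\surj(u)$ and show that forming constant
functions is an equivalence $W \to (\J \to W)$.

We may choose a section $s$ of $u$, and $s$ belongs to $\J$. The
predicate $\J$ is convex, and with each $v$ it contains the copairing
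$[v,s]$. Lemma~\ref{lem:natural} for the constant family $W$ then
gives $g(v) = g([v,s]) = g(s)$ for every $g : \J \to W$. So evaluation
at $s$ is the required inverse.
\end{proof}

\begin{theorem}[The hierarchy of relations]\label{thm:cell}
For every finite arity $I$, sending a relation $F$ to its restriction
to $\partial I$ and its family of witnesses $F\{-\}$ is an equivalence
\[ \Rel(I) \simeq \Sigma_{H : \Rel(\partial I)}\,\big(H(\partial I) \to \V\big) \]
\end{theorem}

\begin{proof}
Write $M$ for $H(\partial I)$. It is small and uniform, so a family $M
\to \V$ is the same as a type $W : \V$ with a map $t : W \to M$. We
construct an inverse on triples $(H,W,t)$.

For any relation $F$, inverting the equivalences ofLemma~\ref{lem:surj} gives a morphism $\kappa_F : F \to C_{F(\id)}$,
which is an equivalence at surjections. Let $\Glue(H,W,t)$ be the
pointwise pullback of
\[ H^+ \xrightarrow{\;\kappa_{H^+}\;} C_M \xleftarrow{\;t \circ (-)\;} C_W \]
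This is a relation by Lemmas~\ref{lem:limits} and~\ref{lem:top}. Its
projection $p$ to $H^+$ is an equivalence at each $u \in \partial I$,
where $C_M$ and $C_W$ are contractible. Its projection $q$ to $C_W$ is
an equivalence at each surjection.

Starting from $(H,W,t)$, put $G \coloneqq \Glue(H,W,t)$. We get
equivalences $\varphi : G(u) \to H(u)$ for $u \in \partial I$, by
$\varphi(y) \coloneqq p(y)(\id)$. From $q$ we get an equivalence $\psi
: G(\id) \to W$, and the pullback square at $\id$ gives $t(\psi\,x) =
p(x)$. For $u \in \partial I$ we then have
\[ \varphi(x \cdot u) = (p(x) \cdot u)(\id) = p(x)(u) = t(\psi\,x)(u) \]
So $\varphi$ and $\psi$ carry the boundary map of $G$ to $t$. By
univalence, the triple associated with $G$ equals $(H,W,t)$.

Conversely, let $(H,W,t)$ be the triple associated with $F : \Rel(I)$.
Define $\eta : F \to H^+$ by $\eta(y) \coloneqq \lambda v.\,y \cdot
v$. By (T1), this is an equivalence at each $u \in \partial I$. If $u$
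is surjective and $y = x \cdot u$, then $\eta(y) = t(x) \cdot u$.
Hence $\eta$ and $\kappa_F$ agree as morphisms into $C_M$, and they
induce $\theta : F \to \Glue(H,W,t)$ with $p\theta = \eta$ and
$q\theta = \kappa_F$. The first equation makes $\theta$ an equivalence
on $\partial I$, and the second makes it one at surjections.
Lemma~\ref{lem:detect} and univalence give $F = \Glue(H,W,t)$.
\end{proof}

The boundary in Theorem~\ref{thm:cell} is made up of relations of
smaller arity. Indeed, $\partial I$ is the union, over the nonempty
proper decidable subsets $D$ of $I$, of the sieves of maps that land
in $D$. Each of these sieves is equivalent to $\mathbf{y}D$.
By~\eqref{eq:join}, both $\Rel(-)$ and $F(-)$ send a union of two
sieves to a pullback over their intersection. For $\Rel(-)$, this uses
that the conditions at $u$ involve only the restrictions of $u$.

\begin{example}[Low dimensions]\label{ex:low}
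The sieve $\partial[0]$ is empty, so $F \mapsto F(\id)$ is an
equivalence $\Rel([0]) \simeq \V$. The sieve $\partial[1]$ is the
disjoint union of two copies of $\mathbf{y}[0]$, so
\[ \Rel([1]) \simeq \Sigma_{A,B : \V}\,(A \times B \to \V) \]
Likewise, a $2$-relation consists of three types, a $1$-relation for
each two of them, and a type for each triangle of elements and
witnesses.

For $A : \Rel([0])$, let $\Eq(A) \coloneqq A \cdot {!}$, where $! :
[1] \to [0]$. The map $A(\id) \to A(!)$ is an equivalence by
Lemma~\ref{lem:surj}, and its composite with the boundary map of
$\Eq(A)$ is the diagonal. Hence $\Eq(A)\{x,y\} \simeq (x = y)$.
\end{example}

It remains to check that related functions are those that preserve
relatedness. For $F,G : \Rel(I)$, we have $(F \Rightarrow G)(\id)
\equiv \Hom(F,G)$. By~\eqref{eq:sieve}, we may identify $(F
\Rightarrow G)(\partial I)$ with
\[ \Hom_\partial(F,G) \coloneqq \Pi_{u \in \partial I}\,F(u) \to G(u) \]
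and the boundary map then becomes the projection. An element $f$ of
this type acts pointwise on elements $m : F(\partial I)$.

\begin{proposition}\label{prop:arrow}
For $F,G : \Rel(I)$ and $f : \Hom_\partial(F,G)$, we have
\[ (F \Rightarrow G)\{f\} \simeq \Pi_{m : F(\partial I)}\; F\{m\} \to G\{f\,m\} \]
\end{proposition}

\begin{proof}
Pointwise application and projection give a commuting square
\[
\begin{CD}
\Hom(F,G) @>>> \big(\Box F(\id) \to \Box G(\id)\big) \\
@VVV @VVV \\
\Hom_\partial(F,G) @>>> \big(\Box F(\id) \to G(\partial I)\big)
\end{CD}
\]
The two sides of the claim are the fibers of the vertical maps, by
(T1). So it suffices to show that the square is a pullback. The square
is natural in $G$ and preserves pointwise pullbacks in $G$. By the
proof of Theorem~\ref{thm:cell}, we therefore need only consider $C_W$
and $H^+$.

For $C_W$, both lower types are contractible. The upper map
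precomposes with the evaluations $\Box F(\id) \to F(u)$ at surjections
$u$, and these are equivalences by (T1) and Lemma~\ref{lem:surj}.

For $H^+$, we show that both vertical maps are equivalences. The
inverse of the left one sends $f$ to $\lambda u\,x\,v.\,f(uv)(x \cdot
v)(\id)$. Both composites are identities, because $g(uv)(x \cdot
v)(\id) = g(u)(x)(v)$ for any morphism $g$ defined on a sieve
containing $u$. The case $F \coloneqq \one$ shows that $\Box H^+(\id)
\to H^+(\partial I)$ is an equivalence, so the right vertical map is
one too.
\end{proof}

\section{An Untruncated Model of Parametricity}\label{sec:model}

We interpret a kinding context of length $k$ as the context $\Rel^k$.
An $m$-tuple $\mathbf{T}$ of semantic types over $\Rel^k$ gives a map
$\langle\mathbf{T}\rangle : \Rel^k \to \Rel^m$, which sends $\rho$ to
the tuple of the relations $T_i\langle\rho\rangle$.
By~\eqref{eq:strict}, this map commutes judgmentally with restriction.
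Precomposition with it therefore takes semantic types to semantic
types, and morphisms to morphisms.

\begin{definition}
Fix any list of parameters of the meta-theory, and consider terms in
these parameters. The fibration $\mathsf{P}$ is given as follows:
\begin{itemize}
\item the objects of the base are the natural numbers
\item the morphisms from $k$ to $m$ are the $m$-tuples of terms of
  type $\Ty(\Rel^k)$, up to judgmental equality
\item the objects of the fiber over $k$ are the terms of type
  $\Ty(\Rel^k)$, up to judgmental equality
\item the morphisms from $S$ to $T$ in a fiber are the terms of type
  $\Hom(S,T)$, up to provable identity
\item reindexing along $\mathbf{T}$, and composition with $\mathbf{T}$
  in the base, are precomposition with $\langle\mathbf{T}\rangle$
\end{itemize}
\end{definition}

\begin{lemma}\label{lem:fibration}
$\mathsf{P}$ is a split $\lambda 2$-fibration.
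\end{lemma}

\begin{proof}
The identity on $k$ is the tuple of the semantic types $\rho \mapsto
\El(\rho_i)$. The equations of Example~\ref{ex:generic} give the
category laws of the base and the splitting. By construction, $k$ is
the $k$-th power of $1$, and $1$ is a split generic object.

The fibers have finite products by Lemma~\ref{lem:limits}. Both
families in Example~\ref{ex:formers} have the form $\Box B$, so
Lemma~\ref{lem:abstract} gives equivalences
\[ \Hom(R,S \Rightarrow T) \simeq \Hom(R \times S,T) \qquad
   \Hom(R,\forall U) \simeq \Hom(R',U) \]
where $R'$ is the weakening of $R$. They are induced by the morphisms
$(f,x) \mapsto f(\id)(x)$ and $f \mapsto f(\id,F)$, which are
therefore the counits of the required adjunctions.

By~\eqref{eq:strict}, reindexing preserves the underlying families,
the projections, and the counits judgmentally. We arrange the same for
the proofs that these families are semantic types. To obtain the proof
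at $\rho : \Rel^k(I)$, we first pull all the data back along $\rho$ to
$\mathbf{y}I$, and then apply Lemmas~\ref{lem:limits} and~\ref{lem:pi}
there. The pulled-back data are judgmentally the same whether we
reindex before or after forming the type.
\end{proof}

We can now collect our results. For a type $\overline{\alpha} \vdash
T$ of System F with $k$ free variables, we also write $T$ for its
interpretation in $\mathsf{P}$, and we put $T_I(\rho) \coloneqq
T\langle\rho\rangle$.

\begin{theorem}[Reynolds' model for untruncated types]\label{thm:main}
The fibration $\mathsf{P}$ gives a sound model of System F with the
following properties, in which the arities are variables of the
meta-theory.
\begin{enumerate}
\item[i)] Closed semantic types are equivalent to elements of $\V$,
  and morphisms between them to arbitrary functions.
\item[ii)] \emph{(Identity Extension Lemma)} Every type gives maps
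  $T_I : \Rel(I)^k \to \Rel(I)$ such that $T_J(\rho \cdot u) \equiv
  T_I(\rho) \cdot u$ for every $u : J \to I$. In particular, it acts
  on $n$-relations for all $n : \nat$, and it preserves all faces and
  all degeneracies.
\item[iii)] At every finite arity, function types are interpreted by
  Reynolds' clause
  \[ (S \to T)_I(\rho)\{f\} \simeq \Pi_m\; S_I(\rho)\{m\} \to T_I(\rho)\{f\,m\} \]
\item[iv)] \emph{(Abstraction Theorem)} Every term $\overline{\alpha};
  x : S \vdash t : T$ gives morphisms $t_I(\rho) : S_I(\rho) \to
  T_I(\rho)$ that commute with restriction along every $u : J \to I$.
  At every finite arity, it takes witnesses for $m$ to witnesses for
  $t_I(\rho)\,m$.
\end{enumerate}
\end{theorem}

\begin{proof}
Soundness follows from Lemma~\ref{lem:fibration}. The context $\Rel^0$
is equivalent to $\mathbf{y}[0]$, so \emph{i)} is the case $I = [0]$
of Theorem~\ref{thm:cell} and Proposition~\ref{prop:arrow}. Part
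\emph{ii)} is~\eqref{eq:strict}. Part \emph{iii)} is
Proposition~\ref{prop:arrow}, because $(S \Rightarrow
T)\langle\rho\rangle$ and $S\langle\rho\rangle \Rightarrow
T\langle\rho\rangle$ are the same family. For \emph{iv)}, put
$t_I(\rho) \coloneqq \lambda u.\,t(\rho \cdot u)$, which commutes with
restriction judgmentally. It is an element of $(S \to
T)_I(\rho)(\id)$, and so a witness for its own boundary. Now apply
\emph{iii)}.
\end{proof}

In the lowest dimensions this takes a familiar form. We write $T_0$
and $T_1$ for the actions of $T$ on $0$-relations and $1$-relations,
read through Example~\ref{ex:low}.

\begin{corollary}
Every type $T$ acts on uniform types and on families $R : A \times B
\to \V$, in such a way that:
\begin{itemize}
\item $(S \to T)_0(\overline{A}) \simeq \big(S_0(\overline{A}) \to
  T_0(\overline{A})\big)$
\item $(S \to T)_1(\overline{R})(f,g) \simeq \Pi_{x,y}\;
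  S_1(\overline{R})(x,y) \to T_1(\overline{R})(f\,x,g\,y)$
\item $T_1(\overline{\Eq\,A})(x,y) \simeq (x = y)$
\item every $f : (\forall\beta.T)_0(\overline{A})$ has instances $f_B
  : T_0(\overline{A},B)$, and for every $R : B \times C \to \V$ it
  gives an element of $T_1(\overline{\Eq\,A},R)(f_B,f_C)$
\end{itemize}
\end{corollary}

\begin{proof}
The first three claims follow from Theorem~\ref{thm:main} and
Example~\ref{ex:low}. For the last, put $f_B \coloneqq f(\id,B)$.
By~\eqref{eq:pinat}, the boundary of $f(!,R)$ is $(f_B,f_C)$.
\end{proof}

Finally, the quantifiers of the model are correct at all homotopy
levels on the standard test case.

\begin{proposition}
For every semantic type $A$, the canonical morphism from $A$ to
$\forall\beta.\,(A \to \beta) \to \beta$ is a pointwise equivalence.
\end{proposition}

\begin{proof}
For any semantic type $R$, two applications of
Lemma~\ref{lem:abstract} identify the morphisms from $R$ to the
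quantified type with
\[ \Pi_I\,\Pi_\gamma\; R(\gamma) \to \Pi_{F : \Rel(I)}\,\Hom(A\langle\gamma\rangle,F) \to F(\id) \]
Relations of arity $I$ form a strict category. It is interpolating by
the formulas of Example~\ref{ex:types}, applied pointwise: the middle
object for $F \to G$ is equivalent to $G \times_{G^P} F^P$, which is a
relation by Lemma~\ref{lem:limits}. Theorem~\ref{thm:free} for the
opposite category shows that the displayed type is equivalent to
$\Hom(R,A)$, by composition with the canonical morphism. Since $R$ is
arbitrary, that morphism is invertible.
\end{proof}

\section{Discussion}

Several ingredients of our construction have earlier sources. That
uniformity yields naturality was observed for partial equivalence
relations by Freyd, Robinson, and Rosolini~\cite{frr92}. Booij
\emph{et al.}~\cite{bels18} vary a type with a proposition in order to
relate parametricity to excluded middle. Aberl\'e~\cite{abe24} derives
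free theorems from an interval and applies them to higher inductive
types. The closest precedent for Lemma~\ref{lem:natural} is
Lord's~\cite{lord25} derivation of naturality from the axiom that
functions from the universe to a small type are constant. The
operation $\Box$ comes from the forcing translation of Jaber \emph{et
al.}~\cite{jaber16}, which P\'edrot~\cite{ped20} combines with
parametricity predicates, valued in strict propositions, to obtain
presheaves. Condition (T2) is a form of the discreteness used
in~\cite{agj14,ch21}, and $\Glue$ is a counterpart of the
$\mathsf{Gel}$ types of~\cite{ch21}. What is new here is the use of
automatic naturality to make the coherence of an untruncated diagram a
proposition, together with the definitions and the model that this
makes possible.

Kolomatskaia and Shulman~\cite{ks23} also obtain semi-simplicial types
from parametricity, which they add to the theory as a primitive
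operation with new judgments. Theorem~\ref{thm:sst} needs at most one
propositional axiom. It does not decide whether semi-simplicial types
with arbitrary values can be defined in homotopy type theory with no
assumption at all.

Our hierarchy is simplicial, whereas the one conjectured
in~\cite{sj18} is cubical. The faces, degeneracies, and connections of
cubes are maps between the arities $\two^n$, so
Theorem~\ref{thm:main} covers all of them. However, a relation of
arity $\two^2$ has data on the diagonals and triangles of the square
as well as on its edges. As in the proof-relevant model
of~\cite{sj18}, relatedness at a quantified type involves the higher
relations, and not only the binary ones.

Three questions remain. The first concerns \emph{applications}: one
would like to show that the usual encodings in $\mathsf{P}$ give
homotopy-initial algebras and homotopy-final coalgebras for all
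positive types. The second concerns \emph{dependent types}.
Lemma~\ref{lem:pi} and Example~\ref{ex:generic} suggest a parametric
model of a full dependent type theory, but this would require an
internal notion of context in place of our schematic one. The third
concerns \emph{uniformity} itself. We have not shown that every small
type is uniform, only that none can fail to be, and we do not know
whether Theorems~\ref{thm:sst} and~\ref{thm:main} have analogues for
the whole of an arbitrary impredicative univalent universe.

\end{document}
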